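\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}

\DeclareMathOperator{\Tors}{Tors}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\id}{\mathrm{id}}

\title[The eigenspace decomposition of Alexander modules]{A short proof of the Hodge-theoretic eigenspace decomposition of Alexander modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Elduque, Geske, Herrad\'on Cueto, Maxim and Wang defined a mixed Hodge structure (MHS) on the torsion of the Alexander modules of a smooth complex variety with a map to $\C^*$. Elduque and Herrad\'on Cueto then proved that it is preserved by the semisimple part of the generator $t$ of the deck group, by lifting $t$ explicitly through each stage of the construction. We give a shorter proof in which $t$ is never lifted. On the Alexander local system, $t$ is the monodromy of a loop, and every morphism of local systems commutes with monodromy. It is therefore enough to see how this loop permutes one fiber of a finite cover. We use nothing about the MHS beyond its definition and the fact that it is well defined.
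\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Throughout, $U$ is a smooth connected complex algebraic variety, and $f\colon U\to\C^*$ is a morphism for which $f_*\colon\pi_1(U)\to\Z$ is onto. The logarithms of $f$ form an infinite cyclic cover $\pi\colon U^f\to U$, which sits in a Cartesian square
\[
\begin{tikzcd}
U^f=\{(x,z)\in U\times\C\mid f(x)=e^z\}\arrow[r]\arrow[d,"\pi"] & \C\arrow[d,"\exp"]\\
U\arrow[r,"f"] & \C^*.
\end{tikzcd}
\]
For $k=\Q$, $\R$ or $\C$, write $R=k[t^{\pm1}]$, and let $t$ act on $U^f$ by $(x,z)\mapsto(x,z+2\pi i)$. The finitely generated $R$-modules $H_j(U^f;k)$ are the \emph{Alexander modules} of $(U,f)$.

Their torsion submodules carry a canonical mixed Hodge structure (MHS), constructed by Elduque, Geske, Herrad\'on Cueto, Maxim and Wang \cite{EGHMW}. The operator $t$ preserves this MHS exactly when it is semisimple \cite[Theorem 1.0.5]{EGHMW}, and \cite[Question 3]{EGHMW} asked whether its semisimple part always does. Elduque and Herrad\'on Cueto showed that this is so. The purpose of this note is to give a simpler proof of their theorem.

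\begin{thm}[{\cite[Theorem 1.3]{EH}}]\label{thm:main}
For every $j$, the semisimple factor $t_{ss}$ in the Jordan--Chevalley decomposition of $t$ on $\Tors_R H_j(U^f;\Q)$ is an automorphism of the MHS of \cite{EGHMW}.
\end{thm}

The theorem extends to $\R$ and $\C$ by extension of scalars. Kernels of polynomials in $t_{ss}$ are then sub-MHS, which gives the decomposition into generalized eigenspaces.

\begin{corollary}[{\cite[Corollary 1.4]{EH}}]\label{cor:eigen}
For $k=\Q$, $\R$ or $\C$ and every $j$, there is a direct sum decomposition of $k$-MHS
\[
\Tors_R H_j(U^f;k)=\bigoplus_g\ker g(t_{ss}),
\]
indexed by the monic irreducible factors $g$ over $k$ of the minimal polynomial of $t_{ss}$.
\end{corollary}

The MHS is defined using a twisted de Rham complex on a finite cyclic cover $U_N$ of $U$, and the proof in \cite{EH} shows that $t_{ss}$ is induced by a deck transformation $\sigma$ of $U_N$. We take this idea from \cite{EH}. It has precedents in the semisimple case \cite[Corollary 7.0.4]{EGHMW} and in Steenbrink's work on the limit MHS \cite{St}.

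The work in \cite{EH} lies in following $t$ through the construction. There, $t$ is first lifted to a map of local systems on $U_N$ (Lemma 3.1), and then to a map of twisted de Rham complexes (Lemma 3.3). Each lift is checked against an explicit formula for the identification involved, and the resulting chain map is factored into semisimple and unipotent parts (Theorem 3.4). That $\sigma$ respects the MHS is deduced from a variant of the functoriality theorem of \cite{EGHMW}, at the level of mixed Hodge complexes (Theorem 2.11 and Remark 2.12).

We replace the two lifts and the factorization by one observation. Multiplication by $t$ on the Alexander local system is the monodromy of a loop, so it is carried to the monodromy of that loop by \emph{any} morphism of local systems. In particular, we do not need to know what the identifications are. On the local system coming from $U_N$, this monodromy is, up to a nilpotent operator, the cyclic permutation of the sheets, which is $\sigma$. We also dispense with the functoriality theorem, by letting $\sigma$ act on the choice of compactification.

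The only other route to Theorem~\ref{thm:main} that we know of is through later work of Elduque and Herrad\'on Cueto. In \cite{EHabelian} they construct a MHS on finite dimensional quotients of the homology of abelian covers and prove the analogous theorem for it, and in \cite{EHcompat} they compare that MHS with the one considered here. This route needs both a second construction and a comparison theorem, and we use neither.

Section~\ref{s:background} recalls the definition of the MHS, and Section~\ref{s:proof} contains the whole proof. No result of \cite{EH} is used.

\section{Background}\label{s:background}

This section summarizes the construction of \cite{EGHMW}; see also \cite[Section 3]{Survey}. We number the results of \cite{EGHMW} as they are cited in \cite{Survey} and \cite{EH}.

\subsection{Alexander modules in cohomology}\label{s:dual}

Let $\oL$ be the sheaf $\pi_!\underline{k}_{U^f}$, with $t$ acting through the inverse deck transformation $(x,z)\mapsto(x,z-2\pi i)$. It is a local system of free $R$-modules of rank one, and
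\begin{equation}\label{eq:monodromy}
\text{the monodromy of $\oL$ along a loop $\gamma$ is multiplication by $t^{-f_*(\gamma)}$.}
\end{equation}
By \cite[Proposition 2.4.1]{EGHMW}, $\Tors_R H^{j+1}(U;\oL)$ is canonically the $k$-dual of $\Tors_R H_j(U^f;k)$, and the two actions of $t$ are transposes of one another. The MHS in homology is defined as the dual of a MHS in cohomology. The latter is constructed over $\R$, and it descends to $\Q$ by \cite[Theorem 5.4.10]{EGHMW}.

From now on we take $k=\R$, fix $j$, and write
\[
A=\Tors_R H^{j+1}(U;\oL).
\]

\subsection{Step 1: A local system on a finite cover}\label{s:cover}

Choose $N,m\geq1$ such that $(t^N-1)^m$ annihilates $\Tors_R H^*(U;\oL)$, as \cite[Proposition 2.6.1]{EGHMW} allows. Let
\[
U_N=\{(x,w)\in U\times\C^*\mid f(x)=w^N\},
\]
with projections $p\colon U_N\to U$ and $f_N\colon U_N\to\C^*$.

Put $S=\R[s]/(s^m)$. If $\cA^\bullet$ is a complex of sheaves of differential forms and $\alpha$ is a closed global $1$-form in it, the \emph{thickening} $\cA^\bullet(\alpha)$ is $\cA^\bullet\otimes_\R S$ with differential $d+s\,\alpha\wedge$. We apply this to the real de Rham complex $\cE^\bullet$ of $U_N$ and the form $\eta=\operatorname{Im}(df_N/f_N)$.

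Locally $\eta=d\vartheta$, where $\vartheta$ is a branch of $\arg f_N$, and the differential equals $e^{-s\vartheta}\circ d\circ e^{s\vartheta}$. Hence $\cE^\bullet(\eta)$ is a soft resolution of the local system $\cK\subset\cE^0\otimes S$ given locally by $S\cdot e^{-s\vartheta}$. Setting $s=0$ identifies $\cK/s\cK$ with the sheaf of locally constant functions:
\begin{equation}\label{eq:mods}
\cK/s\cK=\underline{\R}_{U_N}.
\end{equation}
We write $H=H^{j+1}(U_N;\cK)=H^{j+1}(U;p_*\cK)$.

\subsection{Step 2: A mixed Hodge complex}\label{s:mhc}

Let $\iota\colon U_N\hookrightarrow X$ be a good compactification: $X$ is smooth and complete, $D=X\setminus\iota(U_N)$ is a simple normal crossing divisor, and $f_N$ extends to a morphism $X\to\mathbb{P}^1$. Let $\omega$ be the logarithmic form on $X$ with $\iota^*\omega=\frac1i\,df_N/f_N$. By \cite[Theorem 5.4.3]{EGHMW}, thickening Deligne's Hodge--de Rham complex \cite{De} gives an $\R$-mixed Hodge complex of sheaves with the following ingredients.
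\begin{itemize}
\item Its real part is $\iota_*\cE^\bullet(\eta)$ and its complex part is $\Omega_X^\bullet(\log D)(\omega)$.
\item Its filtrations are those of Deligne's complex, shifted on the coefficient of $s^r$ by an amount depending only on $r$.
\item The two parts are compared by restricting forms along $\iota$ and multiplying by $\exp(\frac si\log|f_N|)$. This factor accounts for the difference $\iota^*\omega-\eta=\frac1i\,d\log|f_N|$.
\end{itemize}
We denote by $H_\iota$ the space $H$ with the resulting MHS. Note that $f_N$ enters only through $df_N/f_N$ and $|f_N|$.

\subsection{Step 3: The MHS on the torsion}\label{s:mhs}

An isomorphism of real local systems $\oL/(t^N-1)^m\oL\cong p_*\cK$ is constructed in \cite[Proposition 2.6.3 and Lemma 5.2.5]{EGHMW}. Its formula will play no role. Composing it with the quotient map gives a morphism of sheaves of real vector spaces $\phi\colon\oL\to p_*\cK$. Let
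\[
\Phi\colon A\longrightarrow H
\]
be the restriction to $A$ of the map that $\phi$ induces in cohomology.

\begin{thm}[{\cite[Corollary 3.1.9, Section 5.4 and Theorem 5.4.7]{EGHMW}}]\label{thm:def}
The map $\Phi$ is injective. For every good compactification $\iota$, its image is a sub-MHS of $H_\iota$, and the MHS induced on $A$ does not depend on $\iota$.
\end{thm}

This induced structure is, by definition, the MHS on $A$.

\section{The semisimple part of $t$ preserves the MHS}\label{s:proof}

Let $\sigma(x,w)=(x,e^{2\pi i/N}w)$ be the generator of the deck group of $p$. It multiplies $f_N$ by a root of unity, so it fixes $df_N/f_N$ and $|f_N|$. Pullback of forms is therefore an $S$-linear automorphism $\sigma^*$ of $p_*\cE^\bullet(\eta)$, with $(\sigma^*)^N=\id$. We also write $\sigma^*$ for the induced automorphisms of $p_*\cK$ and $H$.

By the Chinese remainder theorem, there is a unique polynomial $q(T)$ of degree less than $Nm$ such that
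\begin{equation}\label{eq:q}
q(T)\equiv\lambda\pmod{(T-\lambda)^m}\qquad\text{for all $\lambda\in\C$ with $\lambda^N=1$.}
\end{equation}
Its coefficients are real, by uniqueness. Since $(t^N-1)^mA=0$, we have $t_{ss}=q(t)$ on $A$.

\begin{lemma}\label{lem:key}
Every morphism of sheaves of real vector spaces $\psi\colon\oL\to p_*\cK$ satisfies
\[
\psi\circ q(t)=\sigma^*\circ\psi.
\]
\end{lemma}

\begin{proof}
We check this on the stalk at an arbitrary point $x\in U$. Choose a loop $\gamma$ at $x$ with $f_*(\gamma)=-1$. By \eqref{eq:monodromy}, its monodromy on $\oL_x$ is $t$. Let $M$ be its monodromy on $E=(p_*\cK)_x$. Morphisms of local systems commute with monodromy, so $\psi_x\circ t=M\circ\psi_x$, and $M$ commutes with $s$ and $\sigma^*$. It thus suffices to show that $q(M)=\sigma^*$.

By \eqref{eq:mods}, $E/sE$ is the space of real functions on $p^{-1}(x)$. The lift of $\gamma$ that ends at a point $y$ of this fiber starts at $\sigma(y)$, so $M$ and $\sigma^*$ both act on $E/sE$ by $h\mapsto h\circ\sigma$. Therefore
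\[
(M-\sigma^*)^mE\subseteq s^mE=0.
\]
Now $E\otimes\C$ is the direct sum of the eigenspaces of $\sigma^*$, with eigenvalues $\lambda$ satisfying $\lambda^N=1$. On the $\lambda$-eigenspace we have $(M-\lambda)^m=0$, and so $q(M)=\lambda$ there by \eqref{eq:q}.
\end{proof}

We can now prove the cohomological form of Theorem~\ref{thm:main}. It includes the description of $t_{ss}$ given in \cite[Theorem 3.4]{EH}.

\begin{thm}\label{thm:cohom}
We have $\Phi\circ t_{ss}=\sigma^*\circ\Phi$, and $t_{ss}$ is an automorphism of the MHS on $A$.
\end{thm}

\begin{proof}
For the identity, apply Lemma~\ref{lem:key} to $\phi$, take cohomology, and restrict to $A$.

Let $\iota\colon U_N\hookrightarrow X$ be a good compactification. Then so is $\iota'=\iota\circ\sigma$, and it has the same boundary $D$. Since $\sigma$ fixes $df_N/f_N$ and $|f_N|$, it carries all the data of Section~\ref{s:mhc} for $\iota$ to the data for $\iota'$. Explicitly, $\sigma^*\colon\iota_*\cE^\bullet(\eta)\to\iota'_*\cE^\bullet(\eta)$ and the identity of $\Omega^\bullet_X(\log D)(\omega)$ form an isomorphism of mixed Hodge complexes. So the bottom arrow of the commutative square
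\[
\begin{tikzcd}
A\arrow[r,"t_{ss}"]\arrow[d,hook,"\Phi"'] & A\arrow[d,hook,"\Phi"]\\
H_\iota\arrow[r,"\sigma^*"] & H_{\iota'}
\end{tikzcd}
\]
is an isomorphism of MHS. By Theorem~\ref{thm:def}, each vertical arrow identifies the MHS $A$ with a sub-MHS of its target. Hence the bijection $t_{ss}$ is an automorphism of the MHS $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking semisimple parts commutes with transposition. By Section~\ref{s:dual} and Theorem~\ref{thm:cohom}, $t_{ss}$ is therefore an automorphism of the MHS on $\Tors_R H_j(U^f;\R)$. This operator is the scalar extension of $t_{ss}$ on $\Tors_R H_j(U^f;\Q)$, and a $\Q$-linear map preserves the weight and Hodge filtrations if its extension to $\R$ does.
\end{proof}

\end{document}
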